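# Sharp sensitivity analysis for time-varying treatments using latent weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Investigators of longitudinal studies usually compare several treatment regimes, and an unmeasured confounder may affect the treatment decision in every period. Sharp sensitivity bounds are available for the mean outcome under one treatment sequence. However, combining such bounds ignores the fact that all regimes share the same confounder. We derive the joint identified set of the counterfactual means under static, dynamic and stochastic regimes, overall and within principal strata, for any number of periods and without restrictions on the covariate and outcome distributions. Our strategy replaces the confounder by one binary variable per period and summarizes its past by the true inverse probability weight. Every sharp bound is then the infimum of a convex functional of the observed distribution, and every argument of this functional gives a valid bound. A rounded version takes polynomial time per observation and has a controlled error. Over $T$ periods, the sharp bounds can widen at rate $\sqrt T$ while combinations of the single-regime bounds widen at rate $T$.

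**Keywords:** Dynamic treatment regime; Marginal sensitivity model; Marginal structural model; Partial identification; Principal stratification; Sequential ignorability.

## 1. Causal Inference with Time-Varying Unmeasured Confounding

Causal inference with time-varying treatments usually assumes that each treatment is ignorable given the observed history (Robins 1986). The data cannot validate this assumption. A sensitivity analysis instead limits the influence of an unmeasured confounder on each decision, and reports all values of the causal effect that remain compatible with the data.

For a single treatment, the marginal sensitivity model (Tan 2006; Zhao et al. 2019) has sharp bounds in closed form (Dorn and Guo 2023; Dorn et al. 2025). For time-varying treatments, previous analyses have done one of the following: (1) *specified the confounding bias* through a model (Brumback et al. 2004); (2) *confined the confounding to one decision* (Namkoong et al. 2020); (3) *assumed memoryless confounders* (Kallus and Zhou 2020; Bruns-Smith and Zhou 2023); (4) *reported conservative bounds* (Bonvini et al. 2022). With discrete data, polynomial programming gives sharp bounds in principle (Duarte et al. 2024), but the number of response types is doubly exponential in the number of periods.

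Two papers are closest to ours. Tan (2025) derived sharp bounds on the mean outcome under a fixed treatment sequence in multi-period sensitivity models. Ohnishi (2026) derived sharp bounds on population and principal effects under latent sequential ignorability, by reducing assignment probabilities to their endpoints. He identified longer treatment histories as an open challenge, since the assignment mechanisms at all histories must agree with a single joint response profile.

We solve this compatibility problem when the assignment probability at each history is restricted to a given interval. To be more specific, we characterize the joint identified set for any number of periods and regimes, and express its support function through the observed data. This gives sharp bounds on contrasts of dynamic regimes, coefficients of marginal structural models and survivor average causal effects. The main observation is that different treatment branches interact only through the principal stratum and the weight accumulated before they separate.

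Our proofs combine three existing tools. The endpoint reduction follows Dorn and Guo (2023) and Ohnishi (2026). The replacement of a history-dependent process by a Markov process with the same marginals goes back to Derman and Strauch (1966). The dual formula is of the type used for information relaxations (Brown et al. 2010), causal transport (Backhoff et al. 2017) and covariate-assisted bounds (Ji et al. 2023).

Section 2 introduces the model. Section 3 characterizes the identified set, and Section 4 derives the formula for the bounds. Section 5 treats computation and estimation. Section 6 studies long horizons, Section 7 solves an example exactly, and Section 8 concludes. The supplementary material contains all proofs.

## 2. Potential Outcomes and Sensitivity Models

For each unit we observe $O=(L_1,A_1,\ldots,L_T,A_T,L_{T+1})\sim P$. The treatments $A_t$ are binary, the covariates $L_t$ take values in standard Borel spaces, and the outcome $Y$ is a function of $O$. Let $H_t=(L_1,A_1,\ldots,L_t)$ be the history before the $t$th treatment, and let $\pi_t=\Pr(A_t=1\mid H_t)$. Write $\bar a_t=(a_1,\ldots,a_t)$ and $\bar a=\bar a_T$. Let $O(\bar a)$ and $Y(\bar a)$ be the potential trajectory and outcome under $\bar a$. All functions below are Borel.

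**Assumption 1** (Latent Sequential Ignorability). There is a variable $U$, with values in a standard Borel space, such that each $L_t(\bar a_{t-1})$ is a function of $U$. The observed trajectory is $O=O(\bar A)$, and
$$\Pr(A_t=1\mid \bar A_{t-1}=\bar a_{t-1},U)=e_t(\bar a_{t-1},U).$$

By itself this assumption places no limit on confounding, because $U$ contains all the potential outcomes. The limit comes from given functions $e_t^0\le e_t^1$ of the history, with values in $[\eta,1-\eta]$ for some $\eta>0$.

**Assumption 2** (Bounded Confounding). For every $t$ and $\bar a_{t-1}$, almost surely,
$$e_t^0\{H_t(\bar a_{t-1})\}\le e_t(\bar a_{t-1},U)\le e_t^1\{H_t(\bar a_{t-1})\}.$$

The marginal sensitivity model with parameters $\Lambda_t\geq 1$ is the special case
$$\operatorname{logit}e_t^0=\operatorname{logit}\pi_t-\log\Lambda_t,\qquad \operatorname{logit}e_t^1=\operatorname{logit}\pi_t+\log\Lambda_t, \tag{1}$$
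with $\pi_t$ bounded away from $0$ and $1$. The confounder may persist over time, affect the covariates and respond to earlier treatments.

A deterministic regime $g$ assigns $g_t(H_t)\in\{0,1\}$ in period $t$. Let $I_g(o)$ indicate that the trajectory $o$ follows $g$, and let $O^g$ and $Y^g$ be the potential trajectory and outcome under $g$. To include principal stratification (Frangakis and Rubin 2002), fix deterministic regimes $g^{(1)},\ldots,g^{(J)}$ and a finite-valued function $S$ of the trajectory. The principal stratum is the vector $K$ with components $K_j=S(O^{g^{(j)}})$.

**Assumption 3** (Allowed Strata). $K$ lies in a given finite set $\mathcal K$.

This assumption is vacuous if $\mathcal K$ contains all possible values, and it can also encode monotonicity. For population effects we take $K$ to be constant. The strata consistent with an observed trajectory form the set
$$\mathcal K(o)=\{k\in\mathcal K: k_j=S(o)\text{ whenever }I_{g^{(j)}}(o)=1\}.$$

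We call a model *compatible* if it satisfies Assumptions 1–3 and gives $O$ the distribution $P$. We assume that a compatible model exists. Our estimands are
$$\Psi(z)=\sum_{\bar a}E\,z\{O(\bar a),K\},$$
for functions $z$ with $E\max_k|z(O,k)|<\infty$. Let $\Psi^+(z)$ be the supremum of $\Psi(z)$ over compatible models. The sharp lower bound is $-\Psi^+(-z)$.

**Example 1** (Contrasts of regimes). The choice $z=Y(I_g-I_{g'})$ gives $E(Y^g-Y^{g'})$. For a stochastic regime, which treats with probability $g_t(H_t)$, replace $I_g$ by $\prod_t g_t^{A_t}(1-g_t)^{1-A_t}$. Replacing $Y$ by an indicator gives counterfactual distribution functions.

**Example 2** (Marginal structural models). A weighted least squares projection of $E\,Y(\bar a)$ on fixed functions of $\bar a$ has coefficients of the form $\sum_{\bar a}c(\bar a)E\,Y(\bar a)$. Take $z=c(\bar A)Y$.

**Example 3** (Truncation by death). Let $S$ indicate survival, set $Y=0$ after death, and let $K=\{S(O^g),S(O^{g'})\}$. The survivor average causal effect $E\{Y^g-Y^{g'}\mid K=(1,1)\}$ equals $\Psi(z_1)/\Psi(z_2)$, where
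$$z_1=1\{k=(1,1)\}\,Y(I_g-I_{g'}),\qquad z_2=1\{k=(1,1)\}\,I_g .$$

## 3. Sharp Identification of Causal Effects

### 3.1. Latent Weights

Suppose that in period $t$ a latent switch $B_t\in\{0,1\}$ selects the treatment probability $e_t^{B_t}=e_t^{B_t}(H_t)$. For a sequence $b=(b_1,\ldots,b_T)$, define
$$q_t^{j}=(e_t^j)^{A_t}(1-e_t^j)^{1-A_t},\qquad w_0(b)=1,\qquad w_t(b)=\prod_{s\le t}1/q_s^{b_s}.$$
We call $W_t=w_t(B)$ the *latent weight*. It is the inverse probability of the first $t$ treatments given the confounder.

A distribution $Q$ of $(O,K,B)$ is *balanced* if $O\sim P$, $K\in\mathcal K(O)$ almost surely, and
$$E_Q\left(A_t-e_t^{B_t}\mid H_t,K,W_{t-1},B_t\right)=0\qquad(t=1,\ldots,T). \tag{2}$$
A balanced distribution attaches to each observation a probability vector on a finite set. It involves no potential outcomes other than the label $K$.

### 3.2. The Joint Identified Set

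**Proposition 1.** For every compatible model there is a balanced $Q$, and for every balanced $Q$ there is a compatible model, such that
$$\Psi(z)=E_Q\{z(O,K)W_T\}\quad\text{for all }z.$$
Consequently, the identified set of $\{\Psi(z_1),\ldots,\Psi(z_r)\}$ is
$$\left\{\big(E_Q\{z_1W_T\},\ldots,E_Q\{z_rW_T\}\big):Q\text{ balanced}\right\},$$
and this set is convex and compact.

The equality holds for all $z$ at once. One balanced distribution therefore specifies the counterfactual distributions under all regimes and within all strata, and one causal model produces all of them.

## 4. Sharp Bounds from the Balancing Conditions

Let $\theta=(\theta_1,\ldots,\theta_T)$ be bounded functions, which serve as multipliers for (2). Define
$$G_\theta(O)=\max_{k\in\mathcal K(O),\ b\in\{0,1\}^T}\left[z(O,k)\,w_T(b)-\sum_{t=1}^T\theta_t\{H_t,k,w_{t-1}(b),b_t\}\,(A_t-e_t^{b_t})\right]. \tag{3}$$

**Proposition 2.** The upper bound $\Psi^+(z)$ is attained by a compatible model, and
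$$\Psi^+(z)=\inf_\theta E\{G_\theta(O)\}.$$

The function $G_\theta(O)$ depends only on the observed data and is convex in $\theta$. A poor choice of $\theta$ loses sharpness but not validity.

For a check, let $T=1$ and $z=A_1Y$, and choose $\theta_1=c(H_1)/e_1^{b_1}$. Then
$$G_\theta=c+A_1\left\{(Y-c)_+/e_1^0-(c-Y)_+/e_1^1\right\}.$$
This is the known quantile representation of the one-period bound (Dorn and Guo 2023; Dorn et al. 2025).

Proposition 2 also handles ratios.

**Corollary 1.** In Example 3, suppose that $Y$ is integrable and that $\Pr\{K=(1,1)\}>0$ in some compatible model. Over such models, the sharp upper bound on the survivor average causal effect is $\inf\{\tau:\Psi^+(z_1-\tau z_2)\le0\}$.

The model of Rosenbaum (2002) replaces Assumption 2 by the requirement that the odds of $e_t$ lie in $[\omega_t(H_t),\Gamma\omega_t(H_t)]$ for some unknown function $\omega_t$.

**Corollary 2.** Suppose that the $\pi_t$ are bounded away from $0$ and $1$. Under Rosenbaum's model, the sharp upper bound is $\sup_\omega\inf_\theta E(G_\theta)$. Here $G_\theta$ uses the endpoints with odds $\omega_t$ and $\Gamma\omega_t$, and the supremum is over those $\omega$ that admit a compatible model.

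## 5. Computation and Estimation

The maximum in (3) runs over $2^T$ sequences. Because the multipliers depend on the earlier switches only through the weight, we can round the weight and use dynamic programming. For $h>0$, define
$$n_t^j=\left\lceil h^{-1}\log(1/q_t^j)\right\rceil,\qquad z^h(o,k,n)=z(o,k)_+\,e^{hn}-z(o,k)_-\,e^{h(n-T)},$$
where $z=z_+-z_-$. Set $V_{T+1}(k,n)=z^h(O,k,n)$ and
$$V_t(k,n)=\max_{j\in\{0,1\}}\left\{V_{t+1}(k,n+n_t^j)-\theta_t(H_t,k,n,j)(A_t-e_t^j)\right\}.$$
Finally, let $G^h_\theta(O)=\max_{k\in\mathcal K(O)}V_1(k,0)$.

**Proposition 3.** Let $C$ be the supremum of $\Psi(|z|)$ over compatible models. Then
$$\Psi^+(z)\le\inf_\theta E\{G_\theta^h(O)\}\le\Psi^+(z)+(e^{hT}-1)C.$$
For $0<\delta\le1$ and $h=T^{-1}\log(1+\delta)$, the error is at most $\delta C$, and evaluating $G^h_\theta(O)$ takes $O\{|\mathcal K|\,T^3\delta^{-1}\log(1/\eta)\}$ arithmetic operations and evaluations of $\theta$.

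In Example 1 with $|Y|\le1$, we have $C\le2$ for every $T$.

In practice we can fit $\hat\theta$ by minimizing the average of $G_\theta^h$ on one part of the sample, and evaluate it on the other part.

**Corollary 3.** Suppose that the endpoints are known. Let $\hat\theta$ be independent of an i.i.d. sample $O_1,\ldots,O_n$, and let the range of $G^h_{\hat\theta}$ lie in an interval of length $c(\hat\theta)$. With probability at least $1-\alpha$,
$$\Psi^+(z)\le\frac1n\sum_{i=1}^nG^h_{\hat\theta}(O_i)+c(\hat\theta)\sqrt{\frac{\log(1/\alpha)}{2n}}.$$

The limit remains valid for any wider endpoints. For instance, if an independent estimate of $\operatorname{logit}\pi_t$ has error at most $\kappa$ at every history, we can use it in (1) with $\Lambda_te^{\kappa}$ in place of $\Lambda_t$.

## 6. Sensitivity over Long Horizons

For a static regime, small biases can add up over the periods. For a regime that randomizes nearly as the observed treatments do, they partly cancel. Let $\psi(g)$ be the mean outcome under a stochastic regime $g$, and let $\psi_0(g)$ be its value under sequential ignorability given the observed history.

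**Proposition 4.** Assume (1) with $\log\Lambda_t\le\gamma$, and let $0\le Y\le1$. If $\sum_t|g_t(H_t)-\pi_t(H_t)|\le\Delta$ almost surely, then every compatible model satisfies
$$|\psi(g)-\psi_0(g)|\le\left(\frac{T\gamma^2}{16}+\frac{\gamma\Delta}{2}\right)^{1/2}.$$

The contrast between the rates $T$ and $\sqrt T$ parallels that between basic and advanced composition in differential privacy (Dwork et al. 2010; Kairouz et al. 2015). The next section shows that the rate $\sqrt T$ is attained.

## 7. An Exactly Solvable Example

Suppose that there are no covariates, the observed treatments are independent fair coins, and $Y\sim\mathrm{Bern}(p)$ is independent of them. Assume (1) with $\Lambda_t>1$, and let $\epsilon_t=(\Lambda_t-1)/(\Lambda_t+1)$. Consider the overall mean and the main effect of the first treatment,
$$\mu=2^{-T}\sum_{\bar a}E\,Y(\bar a),\qquad \tau=2^{-(T-1)}\sum_{\bar a}(2a_1-1)E\,Y(\bar a).$$
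Let $\nu$ be the product of the $\mathrm{Bern}\{(1+\epsilon_t)/2\}$ distributions on $\{0,1\}^T$, and define
$$\beta(p)=\max\left\{2^{-T}\sum_d\phi(d):\ 0\le\phi\le1,\ \sum_d\nu(d)\phi(d)=p\right\}.$$
This is the power of the best level-$p$ test of $\nu$ against the uniform distribution.

**Proposition 5.**

(a) The identified set of $\mu$ is $[1-\beta(1-p),\ \beta(p)]$. The identified set of $\tau$ is $[-\tau^+,\tau^+]$, where $\tau^+=\beta(p)+\beta(1-p)-1$.

(b) Let $p=1/2$ and $\epsilon_t=\epsilon$. Then $\tau^+\le\{-T\log(1-\epsilon^2)\}^{1/2}$. If $T\to\infty$ and $\epsilon\sqrt T\to c\in[0,\infty)$, then $\tau^+\to2\Phi(c)-1$.

(c) In the setting of (b), combining the sharp bounds on the individual means $E\,Y(\bar a)$ gives only $|\tau|\le1-(1+\epsilon)^{-T}$.

For $\epsilon=T^{-3/4}$, the identified set of $\tau$ shrinks to a point, whereas the interval in (c) expands to $[-1,1]$. The table evaluates the two formulas at $\Lambda_t=1.1$.

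| $T$ | 10 | 25 | 50 | 100 |
|---|---|---|---|---|
| Bound from the individual regimes | 0.37 | 0.69 | 0.90 | 0.99 |
| Sharp bound $\tau^+$ is at most | 0.16 | 0.24 | 0.34 | 0.48 |

The example also shows that we should not expect a simple exact recursion for general estimands. Murtagh and Vadhan (2016) proved a related hardness result for the composition of privacy guarantees.

**Corollary 4.** Computing the sharp upper bound on $\mu$ exactly, from integers $\Lambda_1,\ldots,\Lambda_T\geq 2$ and a rational $p$, is NP-hard under Turing reductions.

## 8. Discussion

Under interval restrictions on the assignment probabilities, the joint identified set is determined by finitely many latent labels per observation, whatever the horizon and the outcome space. The gain over combining single-regime bounds can be as large as the difference between a vacuous interval and a point.

Several questions remain open. Proposition 3 controls the cost per observation, but not the statistical difficulty of learning the multipliers. The limit in Corollary 3 can be wide when the weights are large, and we have not developed efficient inference with estimated propensity scores. Corollary 2 is sharp, but we do not give an algorithm for its outer supremum. Finally, we do not treat the restrictions linking different response cells, which Ohnishi (2026) raised as a separate question.

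# Supplementary material

Section A.1 proves the identification result, Section A.2 proves the formulas for the bounds, and Section A.3 proves the results on long horizons. We will repeatedly use the following weighting identity.

**Lemma A.1.** Under Assumptions 1 and 2, let $p(\bar a,U)=\prod_te_t^{a_t}(1-e_t)^{1-a_t}$, where $e_t=e_t(\bar a_{t-1},U)$. If $E|f(O,U)|<\infty$, then
$$\sum_{\bar a}E\,f\{O(\bar a),U\}=E\left\{f(O,U)/p(\bar A,U)\right\}.$$

*Proof of Lemma A.1.* We have $\Pr(\bar A=\bar a\mid U)=p(\bar a,U)\ge\eta^T$, and $O=O(\bar a)$ on the event $\bar A=\bar a$. Condition on $U$ and sum over $\bar a$. ∎

## A.1. Proof of the Identification Result

An *endpoint model* is a compatible model together with binary variables $B_t(\bar a_{t-1})$, each a function of $U$, such that
$$e_t(\bar a_{t-1},U)=e_t^{B_t(\bar a_{t-1})}\{H_t(\bar a_{t-1})\}.$$
Write $B_t=B_t(\bar A_{t-1})$. In an endpoint model $1/p(\bar A,U)=W_T$, so Lemma A.1 gives
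$$\Psi(z)=E\{z(O,K)W_T\}. \tag{A.1}$$

**Lemma A.2.** For every compatible model there is an endpoint model with the same value of $\Psi(z)$ for all $z$.

*Proof of Lemma A.2.* At each history write $e_t=(1-\lambda_t)e_t^0+\lambda_te_t^1$ with $\lambda_t=\lambda_t(\bar a_{t-1},U)\in[0,1]$, taking $\lambda_t=0$ if the endpoints coincide. Let $\xi_1,\ldots,\xi_T$ be independent uniform variables, independent of $U$, and put $U'=(U,\xi_1,\ldots,\xi_T)$. Keep the potential trajectories, set $B_t(\bar a_{t-1})=1(\xi_t\le\lambda_t)$, and assign treatment with probability $e_t^{B_t}$.

For fixed $\bar a$, the probability $\Pr(\bar A=\bar a\mid U')$ is a product of $T$ factors. The $t$th factor involves only $U$ and $\xi_t$, and its mean over $\xi_t$ is $e_t^{a_t}(1-e_t)^{1-a_t}$. Therefore the distribution of $(U,\bar A)$ is unchanged, and so are those of $O$ and $\{O(\bar a),K\}$. ∎

To treat exact and rounded weights together, we call a real-valued sequence $M_t$ a *memory* if $M_0$ is constant and
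$$M_t=m_t(M_{t-1},H_t,A_t,B_t)$$
for given functions $m_t$. Both $W_t$ and $N_t=\sum_{s\le t}n_s^{B_s}$ are memories. We call $Q$ *$M$-balanced* if it satisfies the definition in Section 3.1 with $M_{t-1}$ in place of $W_{t-1}$ in (2).

**Lemma A.3.** Let $M$ be a memory.

(a) In an endpoint model, the distribution of $(O,K,B)$ is $M$-balanced.

(b) For every $M$-balanced $Q$ there is an endpoint model in which $(O,K,M_T)$ has the same distribution as under $Q$.

*Proof of Lemma A.3.* For (a), if $O$ follows $g^{(j)}$, then $O=O^{g^{(j)}}$. Hence $K\in\mathcal K(O)$. Furthermore, $(H_t,K,M_{t-1},B_t)$ is a function of $(\bar A_{t-1},U)$, and $E(A_t\mid\bar A_{t-1},U)=e_t^{B_t}$. Iterated expectation gives the balancing condition.

For (b), let $X_t=(H_t,K,M_{t-1})$. Under $Q$, take regular conditional distributions of $B_t$ given $X_t$, and of $L_{t+1}$ given $(X_t,B_t,A_t)$. Every probability kernel into a standard Borel space can be realized as a Borel function of its argument and an independent uniform variable (Kallenberg 2002, Lemma 3.22). Denote these two functions by $\sigma_t$ and $\rho_t$.

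Draw $(L_1,K)$ from its distribution under $Q$, and independently draw uniform variables $\xi_t,\zeta_t,\upsilon_t$ for $t=1,\ldots,T$. Define
$$U=(L_1,K,\xi_1,\ldots,\xi_T,\zeta_1,\ldots,\zeta_T).$$
For each fixed $\bar a$, define the potential values recursively by
$$B_t=\sigma_t(X_t,\xi_t),\qquad L_{t+1}=\rho_t(X_t,B_t,a_t,\zeta_t),\qquad M_t=m_t(M_{t-1},H_t,a_t,B_t).$$
They are functions of $U$, and $B_t$ and $L_t$ depend only on $\bar a_{t-1}$. Generate the actual treatments by $A_t=1(\upsilon_t\le e_t^{B_t})$. Because $\upsilon_t$ is independent of $(U,\bar A_{t-1})$, Assumptions 1 and 2 hold with $e_t=e_t^{B_t}$.

We show by induction that the realized $X_t$ has the same distribution as under $Q$. This holds for $t=1$. Suppose it holds for $t$. The variables $\xi_t$, $\upsilon_t$ and $\zeta_t$ are independent of $X_t$ and of each other. Therefore:

- $B_t$ given $X_t$ has its $Q$-distribution, by the choice of $\sigma_t$;
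- $A_t$ given $(X_t,B_t)$ has its $Q$-distribution, by the balancing condition;
- $L_{t+1}$ given $(X_t,B_t,A_t)$ has its $Q$-distribution, by the choice of $\rho_t$.

Because $X_{t+1}$ is a function of $(X_t,B_t,A_t,L_{t+1})$, the induction is complete. In particular, $X_{T+1}=(O,K,M_T)$ has its $Q$-distribution, and $O\sim P$.

It remains to verify that the label $K$ is the principal stratum of the constructed model. For each value of $U$, exactly one trajectory $O(\bar a)$ follows $g^{(j)}$. By Lemma A.1,
$$\Pr\{S(O^{g^{(j)}})\ne K_j\}=E\left[I_{g^{(j)}}(O)\,1\{S(O)\ne K_j\}\,W_T\right].$$
The right side is zero because $K\in\mathcal K(O)$ almost surely. Thus $K$ is the principal stratum, and Assumption 3 holds. ∎

We identify a distribution $Q$ having $O\sim P$ and $K\in\mathcal K(O)$ with the vector of conditional probabilities $r(k,b\mid o)$. These vectors form the set
$$\mathcal R=\left\{r\in L^\infty(P)^{\mathcal K\times\{0,1\}^T}:\ r\ge0,\ \sum_{k,b}r(k,b\mid o)=1,\ r(k,b\mid o)=0\text{ for }k\notin\mathcal K(o)\right\}.$$
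This set is nonempty because a compatible model exists. It is convex, bounded and weak-\* closed, and hence weak-\* compact. For any $f$ with $E\max_{k,b}|f(O,k,b)|<\infty$, the map $r\mapsto E_rf(O,K,B)$ is affine and weak-\* continuous.

Being $M$-balanced is equivalent to
$$E_r\sum_t\theta_t(H_t,K,M_{t-1},B_t)(A_t-e_t^{B_t})=0\quad\text{for all bounded }\theta. \tag{A.2}$$
Therefore the $M$-balanced distributions form a convex, compact subset of $\mathcal R$.

*Proof of Proposition 1.* Given a compatible model, apply Lemma A.2, Lemma A.3(a) with $M=W$, and (A.1). Given a balanced $Q$, apply Lemma A.3(b) with $M=W$, and (A.1). The identified set is the image of a convex, compact set under a continuous affine map, because $W_T\le\eta^{-T}$. ∎

## A.2. Proofs of the Formulas for the Bounds

We use the minimax theorem of Fan (1953). If $\mathcal R$ is a compact convex set, $\Theta$ is convex, and $F(r,\theta)$ is concave and upper semicontinuous in $r$ and convex in $\theta$, then $\max_r\inf_\theta F=\inf_\theta\max_rF$.

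**Lemma A.4.** Let $M$ be a memory, and write $M_t(b)$ for its value when $B=b$. If $E\max_{k,b}|f\{O,k,M_T(b)\}|<\infty$, then the maximum of $E\,f(O,K,M_T)$ over endpoint models is attained and equals
$$\inf_\theta E\max_{k\in\mathcal K(O),\,b}\left[f\{O,k,M_T(b)\}-\sum_t\theta_t\{H_t,k,M_{t-1}(b),b_t\}(A_t-e_t^{b_t})\right].$$

*Proof of Lemma A.4.* Let $F(r,\theta)$ be the expectation under $r\in\mathcal R$ of the expression in square brackets, evaluated at $(k,b)=(K,B)$. It is affine in each argument and continuous in $r$.

On the one hand, the bounded multipliers form a vector space. By (A.2), $\inf_\theta F(r,\theta)$ equals $E_rf$ if $r$ is $M$-balanced, and equals $-\infty$ otherwise. By Lemma A.3, $\max_r\inf_\theta F$ is therefore the maximum over endpoint models.

On the other hand, for fixed $\theta$ we maximize $F$ by putting all the mass of $r(\cdot\mid o)$ on the first maximizer in the finite set $\mathcal K(o)\times\{0,1\}^T$. Hence $\max_rF(r,\theta)$ is the expected maximum in the statement. The minimax theorem completes the proof. ∎

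*Proof of Proposition 2.* By Lemma A.2 and (A.1), $\Psi^+(z)$ is the supremum of $E\{z(O,K)W_T\}$ over endpoint models. Apply Lemma A.4 with $M=W$ and $f(o,k,w)=z(o,k)w$. ∎

*Proof of Corollary 1.* If $\Psi(z_2)>0$, the effect is at most $\tau$ if and only if $\Psi(z_1-\tau z_2)\le0$. If $\Psi(z_2)=0$, then $\Psi(z_1-\tau z_2)=0$ for every $\tau$. Thus $\tau$ is an upper bound if and only if $\Psi^+(z_1-\tau z_2)\le0$. ∎

*Proof of Corollary 2.* Because $\pi_t=E(e_t\mid H_t)$, the odds of $\pi_t$ lie in $[\omega_t,\Gamma\omega_t]$ almost surely. Hence, after modification on a null set, both endpoints are bounded away from $0$ and $1$. Rosenbaum's model is the union over $\omega$ of the models in Assumption 2. Apply Proposition 2 to each of them. ∎

*Proof of Proposition 3.* Unrolling the recursion shows that $G_\theta^h$ is the maximum in Lemma A.4 for the memory $N_t$ and the function $f=z^h$. Therefore $\inf_\theta E(G^h_\theta)$ is the maximum of $E\,z^h(O,K,N_T)$ over endpoint models.

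Each rounding increases the logarithm of the weight by less than $h$. In every endpoint model,
$$e^{h(N_T-T)}\le W_T\le e^{hN_T}.$$
Treating the positive and negative parts of $z$ separately, we obtain
$$0\le z^h(O,K,N_T)-z(O,K)W_T\le(e^{hT}-1)\,|z(O,K)|\,W_T.$$
Take expectations, use (A.1), and maximize over endpoint models to obtain the two inequalities.

Finally, $0\le N_t\le T\lceil h^{-1}\log(1/\eta)\rceil$. The recursion has $T$ stages and makes two evaluations at each state $(k,n)$. Substituting $h=T^{-1}\log(1+\delta)$, with $\eta\le1/2$ and $\delta\le1$, gives the stated cost. ∎

*Proof of Corollary 3.* Conditional on $\hat\theta$, the summands are i.i.d. with mean at least $\Psi^+(z)$ by Proposition 3. Apply Hoeffding's inequality. ∎

## A.3. Proofs of the Results on Long Horizons

*Proof of Proposition 4.* Write $g(\bar a,U)$ and $\pi(\bar a,U)$ for the products defined like $p(\bar a,U)$, with $g_t$ and $\pi_t$ in place of $e_t$. Let $P_U$ be the distribution of $U$, and define two measures on $(U,\bar A)$:
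$$P^g(du,\bar a)=P_U(du)\,g(\bar a,u),\qquad Q^g(du,\bar a)=P_U(du)\,p(\bar a,u)\,\frac{g(\bar a,u)}{\pi(\bar a,u)}.$$
The first is the distribution under the regime, and it gives $Y$ the mean $\psi(g)$. The second is the observed distribution weighted by $g/\pi$. It has total mass one, by iterated expectation over the observed histories, and it gives $Y$ the mean $\psi_0(g)$.

The density of $P^g$ with respect to $Q^g$ is $\pi/p$. Under $P^g$, the treatment $A_t$ is $\mathrm{Bern}(g_t)$ given $(U,\bar A_{t-1})$. With $d_t=\operatorname{logit}\pi_t-\operatorname{logit}e_t$, we obtain
$$\mathrm{KL}(P^g\,\|\,Q^g)=\sum_tE_{P^g}\left\{g_t\log\frac{\pi_t}{e_t}+(1-g_t)\log\frac{1-\pi_t}{1-e_t}\right\}=\sum_tE_{P^g}\left\{\mathrm{kl}(\pi_t,e_t)+(g_t-\pi_t)d_t\right\},$$
where $\mathrm{kl}$ is the Kullback–Leibler divergence between Bernoulli distributions.

The second derivative of $\log(1+e^x)$ is at most $1/4$, so $\mathrm{kl}(\pi_t,e_t)\le d_t^2/8$. Moreover, $|d_t|\le\gamma$. The condition on $\Delta$ holds $P^g$-almost surely, because $p\ge\eta^T$. The divergence is therefore at most $T\gamma^2/8+\gamma\Delta$, and Pinsker's inequality gives the result. ∎

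*Proof of Proposition 5.* (a) Here $e_t^0=(1-\epsilon_t)/2$ and $e_t^1=(1+\epsilon_t)/2$. By Lemma A.2 we may consider only endpoint models. Let $D_t=1(A_t=B_t)$. Given $(U,\bar A_{t-1})$, it equals one with probability $(1+\epsilon_t)/2$. Hence $D=(D_1,\ldots,D_T)\sim\nu$ and $W_T=1/\nu(D)$. With $\phi(d)=\Pr(Y=1\mid D=d)$, formula (A.1) gives
$$\mu=2^{-T}\sum_d\phi(d),\qquad\sum_d\nu(d)\phi(d)=p.$$
Thus $\mu\le\beta(p)$. Applying the same argument to $1-\phi$ gives $\mu\ge1-\beta(1-p)$.

Because $A_1$ is fair and $\epsilon_1>0$, the switch $B_1$ is fair. It is independent of $D_1$, so $A_1$ is independent of $D_1$. The later $D_t$ are independent of $(A_1,D_1)$, and therefore $A_1$ is independent of $D$. With $\phi_a(d)=\Pr(Y=1\mid D=d,A_1=a)$, we obtain
$$\tau=2^{-T}\sum_d\{\phi_1(d)-\phi_0(d)\},\qquad\sum_d\nu(d)\phi_a(d)=p\quad(a=0,1).$$
Thus $|\tau|\le\beta(p)+\beta(1-p)-1$.

Conversely, take any $\phi_0,\phi_1$ with values in $[0,1]$ and $\nu$-mean $p$. Let $B_1,\ldots,B_T$ be independent fair coins, and let $D\sim\nu$ be independent of them. Set $A_t=B_t$ if $D_t=1$, and $A_t=1-B_t$ otherwise. Then $\bar A$ is uniform and independent of $D$. Given these variables, draw $Y\sim\mathrm{Bern}\{\phi_{A_1}(D)\}$. The observed distribution is $P$, and (2) holds. By Proposition 1, suitable choices of $\phi_0$ and $\phi_1$ attain every value in the two intervals.

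(b) We have $\tau^+=2\{\beta(1/2)-1/2\}$, which is at most twice the total variation distance between the uniform distribution and $\nu$. Their Kullback–Leibler divergence, with the uniform distribution as the first argument, is $-(T/2)\log(1-\epsilon^2)$. Pinsker's inequality gives the bound.

By the Neyman–Pearson lemma, the optimal $\phi$ rejects when $\sum_td_t$ is below its median under $\nu$, with randomization at the median. By the central limit theorem, this median is $T/2+\epsilon T/2+o(\sqrt T)$. Under the uniform distribution the sum has mean $T/2$ and standard deviation $\sqrt T/2$. Hence $\beta(1/2)\to\Phi(c)$.

(c) Let $x=(1+\epsilon)^{-T}$ and fix $\bar a$. In every compatible model, $p(\bar a,U)\le\{(1+\epsilon)/2\}^T$. Because $\Pr(\bar A=\bar a,Y=0)=2^{-T}/2$, Lemma A.1 gives $\Pr\{Y(\bar a)=0\}\ge x/2$.

To attain this bound, let $\Pr\{Y(\bar a)=0\}=x/2$ and $f_t=(1+\epsilon)^{t-1}x/2\le1/2$. Among units that have followed $\bar a$ before period $t$, let those with $Y(\bar a)=0$ continue with probability $(1+\epsilon)/2$. Let the others continue with probability
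$$\frac{1-f_t(1+\epsilon)}{2(1-f_t)}\in\left[\frac{1-\epsilon}2,\ \frac12\right].$$
By induction, $f_t$ is the proportion with $Y(\bar a)=0$ among these units, and half of these units continue. Moreover, $f_{T+1}=1/2$. After a deviation from $\bar a$, let the treatments be fair coins, and let all other potential outcomes be independent fair coins. This model is compatible.

By symmetry, the sharp bounds on each $E\,Y(\bar a)$ are $x/2$ and $1-x/2$. Combining them gives $|\tau|\le1-x$. ∎

*Proof of Corollary 4.* The subset product problem asks whether some subset of given integers $\Lambda_1,\ldots,\Lambda_T\ge2$ has a given product $N$. It is NP-complete (Garey and Johnson 1979, Problem SP14).

In our example $(1+\epsilon_t)/2=\Lambda_t/(\Lambda_t+1)$. By the Neyman–Pearson lemma, $\beta$ is concave and piecewise linear, and its slopes are exactly the likelihood ratios
$$\frac{2^{-T}}{\nu(d)}=r_0\prod_{t:\,d_t=0}\Lambda_t,\qquad r_0=\prod_t\frac{\Lambda_t+1}{2\Lambda_t}.$$
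Its breakpoints are multiples of $1/m$, where $m=\prod_t(\Lambda_t+1)$. Therefore the numbers $m[\beta\{(i+1)/m\}-\beta(i/m)]$, for $i=0,\ldots,m-1$, are nonincreasing and run through all the slopes.

A binary search over $i$ decides whether $r_0N$ is among them. It uses $O(\log m)$ exact evaluations of $\beta$, at rational arguments of polynomial length. By Proposition 5(a), each evaluation is a sharp upper bound on $\mu$. ∎
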